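# Boson Sampling simulation with an exponentially small fraction of the BB/FG addends

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Balasubramanian–Bax–Franklin–Glynn (BB/FG) formula with row multiplicities $M_k$ expresses a permanent through $\prod_k(M_k+1)$ addends. We show that an exponentially small fraction of them suffices to simulate Boson Sampling on a Haar-random interferometer, and that this fraction can be found without visiting the rest. The resulting sampler has total variation error $2^{-\mathrm{poly}(n)}$ on every interferometer. For $n$ photons in $m=\theta n$ Haar-random modes, it runs with high probability in $c(\theta)^{n+o(n)}$ operations and polynomial space. For every $\theta\ge1$, the base $c(\theta)$ is smaller than that of the Clifford & Clifford algorithm. It is below $1.651$ at $\theta=1$ and always below $1.941$, whereas the fastest known general permanent algorithm has base $1.9845$.

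## 1 Introduction

A claim of quantum advantage is measured against the best classical algorithm for the same task. In Boson Sampling (BS) [1], the task is to sample the output of an $m$-mode interferometer fed with $n$ single photons. Experiments with $m$ a small multiple of $n$ have been carried out [2], and there is evidence that this regime remains classically hard [3]. Photons then often share an output mode, which a simulator can exploit.

The amplitudes of BS are permanents, and the sampler of Clifford & Clifford [4] needs only polynomially many of them. Ryser's formula and the BB/FG formula [5] each take $2^n\mathrm{poly}(n)$ operations. If row $k$ is repeated $M_k$ times, then

$$C=\prod_k(M_k+1)$$

addends suffice [6, 7]. For a Haar-random interferometer with $m=\theta n$, this gives the expected sampling time $O(n\rho(\theta)^n)$ [8], where

$$\rho(\theta)=\frac{(2\theta+1)^{2\theta+1}}{(4\theta)^\theta(\theta+1)^{\theta+1}}. \tag{1}$$

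Morse et al. [9] evaluated a BB/FG formula with multiplicities in $n$-ary Gray code order on data-flow engines. Their simulations of up to 40 photons in 60 modes follow the cost predicted in [8].

A better choice of evaluation points cannot shorten such a formula much. Any fixed linear combination of BB/FG-type products that is exact for all matrices has at least $C/(1+\min_kM_k)$ terms, this being the Waring rank of the corresponding monomial [10]. By a different route, Curticapean [11] recently broke the $2^n$ barrier for general permanents, and Yao, Wang and Liu [12] lowered the base to $1.9845$. The best sampling base that follows from these works is $\min\{\rho(\theta),1.9845\}$. Approximation algorithms have not improved on it. Gurvits's uniform sampling of addends, extended to multiplicities in [13], is too noisy at the scale of a typical amplitude. Interpolation methods for random matrices require a nonzero mean [14].

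In this work we lower the base for every $\theta\ge1$. We sum the large addends exactly and replace the small ones by a random sample. The difficulty is to find every large addend without inspecting the whole sum. We solve it with a randomized tree search whose correctness rests on the subharmonicity of $\ln|z|$.

Several ingredients are borrowed. The roots-of-unity formula is that of Aaronson and Hance [13], and the estimator is threshold sampling [15]. Random labels are generated from the top of the tree down, as in A\* sampling [16]. Björklund and Williams [17] earlier sped up permanents over small finite rings by listing only the nonzero addends. The new parts are the search and the proof that pruning saves an exponential factor.

Section 2 introduces the pruned sum, and Sec. 3 describes and analyses the search. Section 4 states and proves the main result on BS. Auxiliary estimates are in the Appendix. As in [4, 8], we count operations on real numbers and allow uniform random reals.

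## 2 Evaluation of the permanent function: a pruned sum

### 2.1 Handling row multiplicities

Let $A$ have $n$ columns and rows $A_k$ with multiplicities $M_k\ge1$, where $\sum_kM_k=n$. Put $g(y)=\sum_ky_kA_k$. The permanent equals $\prod_kM_k!$ times the coefficient of $\prod_ky_k^{M_k}$ in $\prod_jg_j(y)$.

Let $y_k$ range over the $(M_k+1)$-th roots of unity multiplied by $\sqrt{M_k}$. There are $C\le2^n$ such points $y$, each with $\|y\|^2=n$. Then

$$\mathrm{perm}(A,M)=\frac{F}{C}\prod_k\frac{M_k!}{M_k^{M_k/2}},\qquad F=\sum_yX(y),\qquad X(y)=\prod_k\Big(\frac{\sqrt{M_k}}{y_k}\Big)^{M_k}\prod_{j=1}^ng_j(y). \tag{2}$$

Indeed, a monomial survives the sum only if its exponent of $y_k$ is congruent to $M_k$ modulo $M_k+1$ for every $k$. Each exponent is then at least $M_k$, and the total degree $n$ forces equality. When all $M_k=1$, Eq. (2) is the BB/FG formula. In general $|X(y)|=\prod_j|g_j(y)|$.

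### 2.2 Sampling the addends by magnitude

As motivation, take independent complex Gaussian entries of variance $1/n$ and all $M_k=1$. A typical addend has $|X|^2\approx e^{-0.577n}$. With unrelated phases, $2^n$ such addends would sum to a squared modulus of about $1.12^n$. However, $\mathbb E|F|^2\approx(4/e)^n\approx1.47^n$. This suggests that only unusually large addends matter. The following estimator uses this observation without any assumption on the phases.

Fix a threshold $\tau>0$. Retain each $y$ independently with probability $\pi(y)=\min\{1,|X(y)|/\tau\}$. Let $K$ be the number of retained points, and let $\hat F$ be the sum of $X(y)/\pi(y)$ over them.

**Lemma 1.** For every matrix and every $\beta\ge1$, with probability at least $1-5e^{-\beta}$,

$$|\hat F-F|\le R:=4\tau\sqrt{\beta(K+\beta)}. \tag{3}$$

*Proof.* Put $\mu=\sum_y\pi(y)$. Points with $\pi(y)\in\{0,1\}$ cause no error. Every other point contributes an independent centred error of modulus at most $\tau$ and second moment at most $\tau^2\pi(y)$. Bernstein's inequality for the real and imaginary parts gives

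$$|\hat F-F|\le\sqrt2\,\tau\big(\sqrt{2\mu\beta}+2\beta/3\big)$$

except with probability $4e^{-\beta}$. By the Chernoff bound, $K\ge\mu-\sqrt{2\mu\beta}\ge\mu/2-\beta$ except with probability $e^{-\beta}$. Substituting $\mu\le2(K+\beta)$ gives (3). ∎

The radius $R$ is computed from the sample itself, so the estimator reports its own accuracy.

## 3 Design of the search to list the retained addends

Let $I=\{k:M_k=1\}$ and $n_1=|I|$, and let $A_I$ consist of the rows in $I$. For these rows $y_k=\pm1$. Call the input *regular* if

$$\max_{k\in I,\,j}|A_{kj}|\le n^{-2/5},\qquad\max_j\Big|\sum_{k\in I}A_{kj}^2\Big|\le n^{-1/5},\qquad\|A_I\|\le9, \tag{4}$$

where the last norm is the operator norm. These conditions can be checked in polynomial time. If they fail, or if $n$ is below a sufficiently large absolute constant, we evaluate (2) in full and report $R=0$. Otherwise set

$$\delta=n^{-1/15},\qquad\gamma=n^{19/20},\qquad L=\lceil n^{1/10}\rceil,\qquad q_i=\tfrac12(1+i/L)\quad(0\le i\le L).$$

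One *pass* of the search consists of four steps.

1. Draw independent uniform $t_k\in[0,1]$ for $k\in I$, and put $I_i=\{k\in I:t_k\le q_i\}$. Abandon the pass if $\big||I_i|-q_in_1\big|>n^{2/3}$ for some $i$.

2. Form a forest in which a node at level $i$ fixes $y_k$ for all $k\notin I$ and all $k\in I_i$. Its children are its extensions to level $i+1$. The leaves, at level $L$, are the points $y$. A node at level $i$ has $2^{b_i}$ leaves below it, where $b_i=n_1-|I_i|$. Define its score $V$ by
$$h=\sum_{k\notin I}y_kA_k+\frac1{q_i}\sum_{k\in I_i}y_kA_k,\qquad V=\prod_{j=1}^n\big(|h_j|^2+\delta\big)^{1/2}. \tag{5}$$

3. Give each leaf an independent uniform label $u_y\in[0,1]$. Give each node the smallest label below it.

4. Visit all nodes at level 0. *Expand* a visited node at level $i<L$, that is, visit its children, if its label is at most $e^\gamma V/\tau$.

Labels are generated only when needed. A level-0 label is the minimum of $2^{b_0}$ uniform variables. When a node with label $u$ is expanded, a uniformly chosen child inherits $u$. Each other child independently draws the minimum of $2^{b_{i+1}}$ uniform variables on $[u,1]$. A depth-first traversal therefore needs only polynomial space.

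Call $y$ *visible* in a pass if the pass is not abandoned and all ancestors of $y$ satisfy $e^\gamma V\ge|X(y)|$. Visibility does not depend on the labels and can be tested in polynomial time.

We run $\lceil n+2\beta\rceil$ independent passes. A visited leaf $y$ is retained if $u_y\le\pi(y)$ and the current pass is the first in which $y$ is visible. The output is the pair $(\hat F,R)$ of Sec. 2.2.

### 3.1 Accuracy of the search

**Lemma 2.** For regular input and large $n$, each fixed $y$ is visible in a pass with probability at least $1/2$.

*Proof.* By Hoeffding's inequality, the pass is abandoned with probability $o(1)$. Fix a level and write $q=q_i$ and $g=g(y)$. The ancestor of $y$ at this level has

$$h=g+\sum_{k\in I}\epsilon_ky_kA_k,\qquad\epsilon_k=\mathbf 1[t_k\le q]/q-1.$$

The $\epsilon_k$ are independent, centred and bounded by 1. Let $\varphi(z)=\frac12\ln(|z|^2+\delta)$, so that $\ln V=\Phi(h):=\sum_j\varphi(h_j)$. The function $\varphi$ is subharmonic and satisfies $\varphi(z)\ge\ln|z|$. Its derivatives of order $s=1,2,3$ are $O(\delta^{-s/2})$.

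*Mean.* Fix $j$, and replace the $\epsilon_k$ one at a time by centred real Gaussians of the same variance. By Taylor's theorem and (4), this changes $\mathbb E\varphi(h_j)$ by

$$O\Big(\delta^{-3/2}\sum_{k\in I}|A_{kj}|^3\Big)=O(n^{-1/10}).$$

The noise is now a planar Gaussian $\zeta$. Since $y_k^2=1$, the eigenvalues of its covariance differ by $|\mathbb E\zeta^2|\le n^{-1/5}$. Hence $\zeta$ is a rotation-invariant Gaussian $\zeta_0$ plus an independent centred Gaussian of variance at most $n^{-1/5}$. Removing the latter changes the expectation by $O(\delta^{-1}n^{-1/5})$. Subharmonicity gives $\mathbb E\varphi(g_j+\zeta_0)\ge\varphi(g_j)\ge\ln|g_j|$. Summing over $j$,

$$\mathbb E\ln V\ge\ln|X(y)|-O(n^{9/10}).$$

*Variance.* Resampling $\epsilon_k$ changes $\Phi$ by at most $2|\langle\nabla\Phi(h),A_k\rangle|+O(\|A_k\|^2/\delta)$. By (4), we have $\|A_k\|\le9$ and

$$\sum_{k\in I}|\langle\nabla\Phi(h),A_k\rangle|^2\le81\|\nabla\Phi(h)\|^2=O(n/\delta).$$

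The Efron–Stein inequality gives $\mathrm{Var}(\ln V)=O(n/\delta^2)=O(n^{17/15})$.

By Chebyshev's inequality, $\ln V<\ln|X(y)|-\gamma$ has probability $O(n^{-23/30})$. A union bound over the $L$ levels completes the proof. ∎

**Proposition 3.** For every input, $|\hat F-F|\le R$ with probability at least $1-6e^{-\beta}$.

*Proof.* Only regular inputs need an argument. By Lemma 2, every point is visible in some pass, except with probability $C\,2^{-n-2\beta}\le e^{-\beta}$. Condition on values of the $t_k$ for which this holds.

If $y$ is visible and $u_y\le\pi(y)$, each ancestor has label at most $|X(y)|/\tau\le e^\gamma V/\tau$. So $y$ is visited. The points are therefore retained independently with probabilities exactly $\pi(y)$, and Lemma 1 applies. ∎

### 3.2 Performance on random interferometers

Let $A$ be $\sqrt{m/n}$ times a fixed block of a Haar-random $m\times m$ unitary, with $m\ge n$. For a fixed row vector $y'$, we can write $y'A=\sqrt{m/n}\,\|y'\|\,(w_1,\dots,w_n)$, where $w$ is uniform on the unit sphere of $\mathbb C^m$. The $|w_j|^2$ have a Dirichlet distribution, so

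$$W_s:=\mathbb E\prod_{j\le s}(m|w_j|^2)^{1/5}=\frac{m^{s/5}\,\Gamma(6/5)^s\,\Gamma(m)}{\Gamma(m+s/5)}. \tag{6}$$

Write $W=W_n$. Then $\mathbb E|X(y)|^{2/5}=W$ for every $y$.

**Proposition 4.** The input is regular with probability $1-e^{-\Omega(n^{1/5})}$. Put $T=CW\tau^{-2/5}$. The expectations of $K$ and of the number of operations, restricted to the event of regularity, are respectively at most

$$T\qquad\text{and}\qquad\mathrm{poly}(\beta)\,e^{O(n^{0.99})}\big(C\,2^{-n_1/2}+T\big). \tag{7}$$

*Proof.* Regularity is proved in Appendix A.1. The bound on $K$ follows from $\min\{1,z\}\le z^{2/5}$.

Fix the $t_k$ of a pass that is not abandoned. There are $C2^{-b_0}\le C2^{-n_1/2+n^{2/3}}$ nodes at level 0, and every node has $2^{O(n^{9/10})}$ children. It remains to count the expanded nodes.

Consider level $i$ and put $b=b_i$. Given $A$, a node is expanded with probability at most

$$\min\{1,2^be^\gamma V/\tau\}\le(2^be^\gamma V/\tau)^{2/5}.$$

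The level has $C2^{-b}$ nodes. The expected number expanded is thus at most $C\,2^{-3b/5}e^{\gamma}\tau^{-2/5}\,\mathbb EV^{2/5}$.

In (5) we have $h=y'A$ for a fixed vector $y'$. Since $q_i\ge1/2$,

$$\|y'\|^2=n-n_1+|I_i|/q_i^2\le n+2b+6n^{2/3}.$$

The inequality $\Gamma(z+1/5)\le z^{1/5}\Gamma(z)$ gives $W_{s-1}\le2W_s$ for $1\le s\le n$. Using $(z+\delta)^{1/5}\le z^{1/5}+\delta^{1/5}$ and expanding the product,

$$\mathbb EV^{2/5}\le\Big(1+\frac{2b+6n^{2/3}}n\Big)^{n/5}\sum_{s=0}^n\binom ns\delta^{s/5}W_{n-s}\le e^{2b/5+O(n^{2/3})}\,(1+2\delta^{1/5})^n\,W.$$

Here $n\delta^{1/5}=n^{74/75}$. Moreover $2^{-3b/5}e^{2b/5}\le1$, because $3\ln2>2$. Each level therefore expands at most $e^{O(n^{0.99})}T$ nodes on average. Summing over levels and passes gives (7). ∎

### 3.3 Choice of the threshold

Let $a$ be the BS amplitude, that is, the permanent of the unitary block divided by $\prod_k\sqrt{M_k!}$. Write $(z)_n=z(z+1)\cdots(z+n-1)$. The number of output patterns is $D_n=(m)_n/n!$, so the natural scale of $|a|^2$ is $1/D_n$. Put

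$$\Xi=\prod_k\frac{M_k!\,e^{M_k}}{M_k^{M_k}},\qquad B=\frac{(m)_n}{m^n},\qquad T_0=\big(C^3\,\Xi\,B\,W^5\big)^{1/4}. \tag{8}$$

By (2), $|a|^2=(n/(em))^n\,\Xi\,|F|^2/C^2$. Since $n!\ge(n/e)^n$, the radius $R$ for $F$ gives a radius $R_a$ for $a$ with $D_nR_a^2\le B\,\Xi\,R^2/C^2$.

For a slack parameter $Z\ge1$, choose $T=ZT_0$, that is, $\tau=(CW/T)^{5/2}$. If $T_0\ge1$ and $K\le ZT$, then

$$D_nR_a^2\le16\beta(K+\beta)\,\frac{T_0^4}{T^5}\le\frac{32\beta^2}{Z^3}. \tag{9}$$

Thus about $T_0$ addends determine the amplitude to a precision finer than its natural scale.

**Corollary 5.** Let $G$ be an $n\times n$ matrix of independent standard complex Gaussians. With probability $1-e^{-\Omega(n^{1/5})}$, the search finds $\mathrm{perm}(G)$ to additive error $e^{-\sqrt n}\sqrt{n!}$ in $O(1.941^n)$ operations.

*Proof.* Take $A=G/\sqrt n$. The proof of Proposition 4 applies with $W_s=\Gamma(6/5)^s$. Inequality (9) holds for $a=\mathrm{perm}(G)$, with $D_n$ replaced by $1/n!$ and with $C=2^n$, $\Xi=e^n$, $B=1$. Then $T_0=(8e\,\Gamma(6/5)^5)^{n/4}<1.9409^n$. Take $Z=e^{\sqrt n}$ and $\beta=n$, and apply Proposition 3 and Markov's inequality. ∎

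Approximating Gaussian permanents at this scale is the problem on which the hardness argument of [1] rests.

## 4 Classical simulation of Boson Sampling

Let $s$ be a geometric random variable with $\Pr[s=j]=(1-x)x^j$, where $x=1/(1+\theta)$. With the convention $0^0=1$, define

$$\nu=\theta\,\mathbb E\ln(1+s),\qquad\xi=\theta\,\mathbb E\ln\frac{s!\,e^s}{s^s},\qquad J=\int_0^1\ln\frac{\theta+t}{\theta+t/5}\,dt,$$

$$\ln c(\theta)=\tfrac14\big(3\nu+\xi+J+5\ln\Gamma(6/5)\big). \tag{10}$$

Averaged over the interferometer, the output pattern is uniform [18]. A typical output therefore has $C=e^{\nu n+o(n)}$ (Appendix A.3), and this is the typical cost of the samplers of [8, 9]. Since $\rho$ is the growth rate of the mean of $C$, we have $e^\nu\le\rho$.

**Theorem 6.** Fix $d\ge1$, and let $n\le m\le n^d$, $\theta=m/n$ and $\varepsilon=2^{-n^d}$. There is a polynomial-space sampler with the following properties.

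1. For every unitary $U$, its output is within total variation distance $\varepsilon$ of the BS distribution.
2. For Haar-random $U$, with probability $1-e^{-\Omega(n^{1/5})}$, it uses at most $c(\theta)^ne^{O(n^{0.99})}$ operations.

For all $\theta\ge1$,

$$\nu(\theta)-\ln c(\theta)\ge0.030-\frac{0.052}{1+\theta}\ge0.004\qquad\text{and}\qquad c(\theta)<1.941. \tag{11}$$

The table evaluates (1) and (10), with $c$ rounded up. The step from the second row to the third is the gain due to pruning. The setting of [9] has $\theta=1.5$.

| $\theta=m/n$ | 1 | 1.5 | 2 | 3 | 9 | $\to\infty$ |
|---|---|---|---|---|---|---|
| Best earlier bound, $\min\{\rho,1.9845\}$ | 1.688 | 1.763 | 1.808 | 1.862 | 1.948 | 1.9845 |
| Typical cost of the full sum, $e^\nu$ | 1.662 | 1.740 | 1.788 | 1.845 | 1.941 | 2 |
| **This work, $c(\theta)$** | **1.651** | **1.711** | **1.750** | **1.799** | **1.885** | **1.941** |

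*Proof.* The inequalities (11) are proved in Appendix A.4.

**The exact chain.** We use the sampler of [4] in the following form. Before round $p$, its state is a set $H$ of $p-1$ input modes and a list $z$ of $p-1$ output modes. The round adds a uniformly random new input mode to obtain $H'$. It then appends output mode $i$ with probability proportional to $|\mathrm{perm}\,U[(z,i),H']|^2$.

Laplace expansion and the orthonormality of the columns give

$$\sum_{i=1}^m|\mathrm{perm}\,U[(z,i),H']|^2=\sum_{j\in H'}|\mathrm{perm}\,U[z,H'\setminus\{j\}]|^2. \tag{12}$$

By induction, a state $(H,z)$ after round $p$ has probability $|\mathrm{perm}\,U[z,H]|^2/\big(p!\binom np\big)$. At $p=n$ this gives the BS distribution. The index $i$ is selected by comparing a uniform $t\in[0,1]$ with the normalized partial sums of the weights.

**The pruned chain.** Rounds $p\le n/4$ are performed exactly. In each later round, we run the search on all $m$ permanents, with $p$ in place of $n$ in Sec. 3. We use the threshold of Sec. 3.3 with

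$$Z=e^{\sqrt n},\qquad\beta=\ln(6nm/\varepsilon).$$

This gives one disc in the complex plane for each permanent. If all choices of values in the discs select the same index for $t$, we append that index. Otherwise we evaluate the $m$ permanents in full. The test takes polynomial time, because a normalized partial sum is monotone in each weight.

**Accuracy.** Couple the two chains by using the same new input modes and the same values of $t$. They agree as long as every disc contains its permanent. By Proposition 3, this fails with probability at most $6nme^{-\beta}=\varepsilon$. This proves part 1. It also allows us to analyse the running time along the exact chain.

**Running time.** The early rounds cost $2^{n/4}\mathrm{poly}(n)$, which is within the claimed bound by Appendix A.4. Fix a round $p>n/4$, and condition on $H$ and $H'$. Let $S$ be the occupation pattern of $z$, and let $a(S)$ be its amplitude for the inputs $H$.

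Let $P_0$ be the law under which $U$ is Haar-random and $S$ is uniform and independent of $U$. The true law of $(U,S)$ has density $D_{p-1}|a(S)|^2$ with respect to $P_0$. By Appendix A.2, this density has second moment at most $p^2$. For any event $\mathcal E$, which may also depend on the fresh randomness of the round, the Cauchy–Schwarz inequality gives

$$\Pr[\mathcal E]\le p\,P_0[\mathcal E]^{1/2}. \tag{13}$$

We first work under $P_0$. By Appendix A.3, except with probability $e^{-\Omega(n^{1/3})}$, all $m$ patterns $S+e_i$ obtained by adding a photon satisfy

$$\ln C=p\,\nu(m/p)+O(n^{2/3}),\qquad\ln\Xi=p\,\xi(m/p)+O(n^{2/3}),\qquad n_1\ge p/4-O(n^{2/3}).$$

The estimate $(\ln\Gamma)'(z)=\ln z+O(1/z)$, applied to (6) and (8), gives

$$\ln(BW^5)=p\big(J(m/p)+5\ln\Gamma(6/5)\big)+O(1).$$

Hence $\ln T_0=p\ln c(m/p)+O(n^{2/3})$. In particular $T_0\ge1$ for large $n$.

Appendix A.4 shows that $\nu-\ln c\le0.07<(\ln2)/8$. So the term $C2^{-n_1/2}$ in (7) is at most $T_0e^{O(n^{2/3})}$. It also shows that $p\ln c(m/p)$ increases with $p$, so $T_0\le c(\theta)^ne^{O(n^{2/3})}$.

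Now apply Proposition 4, Markov's inequality with factor $Z$, and a union bound over the $m$ searches. Except with probability $e^{-\Omega(n^{1/5})}$, all searches have $K\le ZT$ and finish within $c(\theta)^ne^{O(n^{0.99})}$ operations. By (13), the same statement holds under the true law.

It remains to show that the full evaluation is rarely needed. The weights of the round are proportional to $|v_i|^2$, where $v_i=\sqrt{S_i+1}\,a(S+e_i)$ and these amplitudes refer to the inputs $H'$. By (12), $\|v\|^2\ge|a(S)|^2$. Outcomes with $|a(S)|^2<1/(ZD_{p-1})$ have total probability at most $1/Z$. We may therefore assume $\|v\|^2\ge1/(ZD_p)$.

By (9) and $\sum_i(S_i+1)\le2m$, the squared radii of the discs for the $v_i$ sum to at most $64m\beta^2/(Z^3D_p)$. If the discs contain the true values, every vector $v'$ chosen from them satisfies

$$\|v'-v\|\le\eta\|v\|,\qquad\eta=16\beta\sqrt m/Z.$$

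The sine of the angle between $v$ and $v'$ is then at most $\eta$. This sine is the trace distance of the two normalized states, so it bounds the total variation distance between their weight distributions. The index can be undecided only if $t$ lies within $\eta$ of one of the $m$ true partial sums. This has probability at most $2m\eta=e^{-\Omega(\sqrt n)}$. A union bound over the rounds proves part 2. ∎

Stopping the sampler at the time bound gives a second version. It always runs in $c(\theta)^ne^{O(n^{0.99})}$ operations, and its total variation error, averaged over $U$, is $e^{-\Omega(n^{1/5})}$.

## 5 Discussion

The count $\prod_k(M_k+1)$ is essentially optimal for exact BB/FG-type identities, but it does not set the cost of BS simulation. For every ratio of modes to photons, an exponentially small fraction of the addends is enough. In the dilute limit the base is $1.941$, compared with $1.9845$ from the fastest general permanent algorithm.

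The guarantees differ from the earlier ones in two respects. First, the sampler has an error $2^{-\mathrm{poly}(n)}$, whereas the sampler of [8] is exact in real arithmetic. Second, the time bound holds with high probability over a random interferometer. We prove no improved bound on the expected time of the unstopped sampler, and none on exact permanents in the worst case.

The result is also asymptotic. The subexponential overhead of our analysis is large, and we claim no speedup at the 40-photon scale of [9]. Reducing this overhead and extending the time bound to arbitrary interferometers are left open.

## Appendix A: Technical details of the analysis

### A.1 Regularity of random blocks

For fixed unit vectors $\alpha,\alpha'$, the quantity $\alpha^\dagger U\alpha'$ is distributed as one entry of a Haar unitary. Hence $\Pr[m|\alpha^\dagger U\alpha'|^2>t]\le e^{-t/2}$. The first condition of (4) therefore fails with probability at most $n^2e^{-n^{1/5}/2}$.

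The law of $A$ is invariant under independent uniform row phases. Given the first condition, $\sum_{k\in I}|A_{kj}|^4\le n^{-3/5}$. Hoeffding's inequality over the phases shows that the second condition then fails with probability at most $4ne^{-n^{1/5}/4}$.

For the third condition, take $1/4$-nets of the two unit spheres, each with at most $9^{2n}$ points. The norm $\|A_I\|$ is at most twice the maximum of $|\alpha^\dagger A_I\alpha'|$ over the nets. So $\|A_I\|\le2\sqrt{20}<9$ except with probability $9^{4n}e^{-10n}\le e^{-n}$.

All three arguments also apply to the Gaussian matrices of Corollary 5.

### A.2 Fourth moments of the amplitudes

For $n$ single photons in $m\ge\max\{n,2\}$ Haar-random modes, we show that

$$D_n\sum_S\mathbb E|a(S)|^4\le\frac{(n+1)(n+2)}2. \tag{14}$$

Mhiri et al. [19] give this quantity in closed form, and Howe duality was applied to moments of permanents in [20]. We include a short proof of the bound we need.

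Two copies of the $n$-photon space decompose under $U(m)$ into inequivalent irreducible spaces $\mathcal V_j$, $0\le j\le n$, with highest weights $(n+j,n-j)$ and

$$\dim\mathcal V_j=\frac{(2j+1)\,(m)_{n+j}\,(m-1)_{n-j}}{(n+j+1)!\,(n-j)!}.$$

Let $\omega_j(S)$ be the squared norm of the projection of $|S,S\rangle$ onto $\mathcal V_j$, and let $S_0$ be the input pattern. Schur orthogonality gives

$$\mathbb E|a(S)|^4=\sum_j\frac{\omega_j(S)\,\omega_j(S_0)}{\dim\mathcal V_j}.$$

Identical beam splitters between the two copies of each mode generate $SU(2)$. By Howe duality, $\mathcal V_j$ is the zero-weight part of the spin-$j$ component. In a single pair of modes, $|s,s\rangle$ has spin $s$ and weight zero. The diagonal element of a rotation by $\vartheta$ in a zero-weight state of spin $j$ is the Legendre polynomial $P_j(u)$, with $u=\cos\vartheta$. Therefore

$$\sum_j\omega_j(S)P_j(u)=\prod_kP_{S_k}(u).$$

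For $S_0$ the right side is $u^n$. Its sum over all $S$ is the coefficient of $t^n$ in $(1-2ut+t^2)^{-m/2}$, a Gegenbauer polynomial. The Legendre expansions of these two polynomials [21] contain only the indices $j=n-2l$, with

$$\omega_j(S_0)=\frac{(2j+1)\,n!}{2^n\,l!\,(\frac32)_{n-l}},\qquad\sum_S\omega_j(S)=\frac{(2j+1)\,(\frac m2)_{n-l}\,(\frac{m-1}2)_l}{l!\,(\frac32)_{n-l}}.$$

Using $(z)_{2l}=4^l(\frac z2)_l(\frac{z+1}2)_l$, the left side of (14) becomes

$$\sum_{l\le n/2}(2n-4l+1)\cdot\frac{(n-l)!}{(\frac32)_{n-l}}\cdot\frac{(\frac12)_l}{l!}\cdot\frac{2^{-n}(m)_n}{(\frac{m+1}2)_{n-l}\,(\frac m2)_l}.$$

The first two fractions are at most 1. The denominator of the third is a product of $n$ distinct numbers $(m+i)/2$ with integer $i\ge0$, and its numerator is the product of the $n$ smallest such numbers. So it is also at most 1. Summing $2n-4l+1$ over $l$ gives (14).

### A.3 Typical multiplicities

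Let $n/4<p\le n\le m$, and take $m$ independent geometric variables with $x=p/(m+p)\le1/2$. Conditioned on their sum being $p-1$ (or $p$), they form a uniform occupation pattern. By Stirling's formula, the conditioning event has probability $\Omega(p^{-1/2})$.

Each of the functions $f(s)=\ln(1+s)$, $\ln(s!e^s/s^s)$ and $\mathbf 1[s=1]$ vanishes at 0 and has increments bounded by 1 in modulus. Hence $\mathbb Ee^{\lambda(f-\mathbb Ef)}\le e^{O(\lambda^2x)}$ for $|\lambda|\le1/4$. Since $mx\le n$, the sum of $f$ over the modes deviates from its mean by more than $n^{2/3}$ with probability $e^{-\Omega(n^{1/3})}$. This bound survives the conditioning.

The three means are $p\,\nu(m/p)$, $p\,\xi(m/p)$ and $p(1-x)^2\ge p/4$. Adding one photon changes each sum by at most 1.

### A.4 Bounds on the exponents

Summation by parts gives

$$\nu=(1-x)\sum_{j\ge1}x^{j-1}\ln(1+1/j),\qquad\xi=(1-x)\sum_{j\ge1}x^{j-1}\sigma_j,$$

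where $\sigma_1=1$ and $\sigma_j=1-(j-1)\ln\frac j{j-1}\ge0$ for $j\ge2$.

Put $d_j=\sigma_j-\ln(1+1/j)$. Then $d_1=1-\ln2$ and $d_2=d_3=1-\ln3$. For $j\ge2$ we have $-\ln(3/2)\le d_j<0$, where the upper bound follows from $\ln(1+1/j)\ge2/(2j+1)$. Since $x\le1/2$,

$$d_1(1-x)-x\ln\tfrac32\;\le\;\xi-\nu\;\le\;d_1(1-x)+d_2(x-x^3)\;\le\;0.30686-0.3807x.$$

Next,

$$J=\sum_{j\ge1}\frac{x^j}j\int_0^1\big[(1-t/5)^j-(1-t)^j\big]\,dt.$$

This series has nonnegative coefficients and first term $0.4x$. At $x=1/2$ it equals $2\ln2-6\ln(6/5)<0.2924$. Convexity gives $0.4x\le J\le0.5848x$.

By (10), $4(\nu-\ln c)=-5\ln\Gamma(6/5)-J-(\xi-\nu)$, where $-5\ln\Gamma(6/5)=0.42687\ldots$. The bounds above yield

$$0.030-0.052x\le\nu-\ln c\le0.07.$$

We also have $(1-x)\ln2\le\nu\le\ln2-0.287x$. It follows that $2^{1/4}<c\le2e^{-0.03}<1.941$, which completes the proof of (11).

Finally, fix $m$ and let $p\le m$ vary, with $x=p/(m+p)$. Both

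$$p\,\xi(m/p)=m\sum_{j\ge1}x^j\sigma_j\qquad\text{and}\qquad p\,J(m/p)=\int_0^p\ln\frac{m+t}{m+t/5}\,dt$$

increase with $p$. Moreover,

$$\frac{d}{dp}\big[p\,\nu(m/p)\big]=(1-x)^2\sum_{j\ge1}jx^{j-1}\ln(1+1/j)\ge(1-x)\ln2\ge0.346.$$

Since $3\times0.346>0.427$, Eq. (10) shows that $p\ln c(m/p)$ increases with $p$.
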